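\documentclass{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{q}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}

\def\I{\mathcal{I}}

\title{A Short Proof of the Tur\'an Theorem for\\ Subcube Intersection Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $n$ subcubes of the discrete cube $\{0,1\}^d$, with no point lying in more than $r$ of them. For fixed $2\leq k\leq r$, Johnson and Markstr\"om proved that the largest possible proportion of intersecting pairs is $1-\frac1k+o(1)$ when $2^{d/(k+1)}\ll n\leq k2^{\lfloor d/k\rfloor}$. Their upper bound rests on the supersaturation theorem of Erd\H os and Simonovits.

We give a short direct proof, with an explicit error term. It consists of a maximal choice, a double count and the deletion of vertices of small degree, and it uses no outside result. The same idea gives both of Johnson and Markstr\"om's general Ramsey type upper bounds, and improves one of them for large $d$.
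\end{abstract}

\section{Introduction}

A \emph{subcube} of $\{0,1\}^d$ is the set of all points taking prescribed values on some set of coordinates. These are its \emph{fixed} coordinates, and their number is its \emph{codimension}. The \emph{intersection graph} of a family of subcubes has the members of the family as vertices and the intersecting pairs as edges. Johnson and Markstr\"om \cite{JM} began the extremal study of these graphs, motivated in part by a model of agreement among voters who face $d$ binary issues. Later work has treated representations by subcubes of equal dimension \cite{P} and random families of subcubes \cite{FM}.

The main theorem of \cite{JM} determines asymptotically, in certain ranges of $n$, how many edges a $K_{r+1}$-free intersection graph of $n$ subcubes can have. The upper bound is proved there by estimating the number of copies of $K_{k+1}$ in two ways. The Helly property of subcubes shows that there are at most $\binom{r}{k+1}2^d$ of them. On the other hand, by the supersaturation theorem \cite{ES}, which strengthens the asymptotic form of Tur\'an's theorem, edge density $1-\frac1k+\epsilon$ forces $\Omega(n^{k+1})$ of them. We know of no other proof in the literature.

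The proof given here does not count cliques, and it needs neither supersaturation nor Tur\'an's theorem. We observe that the family contains at most $k$ members such that all but $r2^{\lfloor d/(k+1)\rfloor}$ of the subcubes miss one of them. One of these members therefore has small degree, and we delete it and repeat.

The ingredients have precedents. The plan of finding a few members with few common neighbours, and then deleting a vertex of small degree, was used for boxes in $\mathbb{R}^d$ by B\'ar\'any, Fodor, Mart\'inez-P\'erez, Montejano, Oliveros and P\'or \cite{BFMMOP} (see also \cite{E,MMO} for this problem). They select one box for each coordinate, which leads to the density $1-\frac1d$, whereas we need a selection whose size does not grow with $d$. Ours comes from passing to much smaller subcubes for as long as possible and then comparing volumes. Johnson and Markstr\"om themselves use this idea for a different purpose, to bound the Ramsey number $R_d(k,3)$ defined in Section~\ref{ramsey:sec}. We phrase it as a single maximal choice, as is usual in work on spread families (see for instance \cite{KZ}). Our contribution is to isolate Lemma~\ref{few:lem}, which makes no assumption about independent sets, and to notice that the Tur\'an theorem follows from it.

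As in \cite{JM}, we write $\I(n,d)$ for the set of intersection graphs of $n$ subcubes of $\{0,1\}^d$, and identify vertices with subcubes. Repeated subcubes are allowed and count as different vertices. We write $T_k(n)$ for the complete $k$-partite graph on $n$ vertices whose class sizes differ by at most one, and $t_k(n)$ for its number of edges. Logarithms are to base 2.

Two facts about subcubes are immediate from the definition. Two subcubes are disjoint exactly when they fix some coordinate to opposite values. A non-empty intersection of subcubes is a subcube, whose fixed coordinates are those fixed by at least one of them.

\section{Tur\'an problems}

We prove the following explicit form of \cite[Theorem 6]{JM}.

\begin{theorem}\label{main:thm}
Let $2\leq k\leq r$ be integers. For $n\leq k2^{\lfloor d/k\rfloor}$, some $K_{r+1}$-free graph in $\I(n,d)$ has $t_k(n)$ edges.

For all $n\geq1$, every $K_{r+1}$-free graph $G\in\I(n,d)$ satisfies
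\[
e(G)\leq\left(1-\frac1k+\frac{2r}{k}\cdot\frac{2^{\lfloor d/(k+1)\rfloor}}{n}\right)\binom n2 .
\]
\end{theorem}

Given $\epsilon>0$, put $\delta=\frac{k\epsilon}{2r}$. The second part then gives $e(G)\leq(1-\frac1k+\epsilon)\binom n2$ whenever $\frac1n2^{d/(k+1)}<\delta$, which is the upper bound of \cite{JM}. Since $t_k(n)\geq(1-\frac1k)\binom n2$, the two parts together give the asymptotic density stated in the abstract.

The upper bound comes from the next lemma.

\begin{lemma}\label{few:lem}
Let $V$ be a family of subcubes of $\{0,1\}^d$ with no point in more than $r$ members, and let $t\geq0$ be an integer. Then there is a subfamily $S$ with $|S|\leq\frac{d}{t+1}$ such that all but at most $r2^t$ members of $V$ are disjoint from some member of $S$.
\end{lemma}

\begin{proof}
Choose a maximal subfamily $S$ whose intersection is a (non-empty) subcube $Q$ of codimension at least $(t+1)|S|$. This is possible because the empty subfamily qualifies, with $Q=\{0,1\}^d$. Clearly $|S|\leq\frac d{t+1}$.

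If $A\in V$ meets $Q$ then $|A\cap Q|\geq2^{-t}|Q|$. Otherwise $A\cap Q$ would have at least $t+1$ more fixed coordinates than $Q$, and adding $A$ to $S$ would contradict maximality. Since $\sum_{A\in V}|A\cap Q|\leq r|Q|$, at most $r2^t$ members of $V$ meet $Q$.

Every other member of $V$ disagrees with $Q$ on a coordinate which both fix. The value of $Q$ there is prescribed by some member of $S$, and so these two members are disjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:thm}]
For the first part we use the construction of \cite{JM}. Choose $k$ disjoint sets of $\lfloor d/k\rfloor$ coordinates, and let the $i$th class consist of the $2^{\lfloor d/k\rfloor}$ subcubes which fix exactly the $i$th set. Two of these subcubes meet if and only if they lie in different classes. Keeping $\lfloor n/k\rfloor$ or $\lceil n/k\rceil$ from each class gives $T_k(n)$, which is $K_{r+1}$-free as $k\leq r$.

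For the second part put $t=\lfloor\frac d{k+1}\rfloor$, so that $\frac d{t+1}<k+1$. As $G$ is $K_{r+1}$-free, no point lies in more than $r$ of its subcubes. Thus Lemma~\ref{few:lem} applies to any $m$ of them, and gives $|S|\leq k$. It follows that among any $m$ vertices, one is non-adjacent to at least $(m-r2^t)/k$ of the others (this being trivial if $m\leq r2^t$). Deleting such a vertex for $m=n,n-1,\dots,2$ in turn, we find that
\[
\binom n2-e(G)\geq\sum_{m=2}^n\frac{m-r2^t}{k}
\geq\frac1k\binom n2-\frac{(n-1)r2^t}{k}
=\left(\frac1k-\frac{2r2^t}{kn}\right)\binom n2 .\qedhere
\]
\end{proof}

As in \cite{JM}, our $\delta$ depends on $r$, and this is unavoidable. For $r>k$, carry out the construction with $k+1$ classes and repeat each subcube $\lfloor\frac r{k+1}\rfloor$ times. The resulting graph is $K_{r+1}$-free, has more than $\frac r4 2^{d/(k+1)}$ vertices, and has edge density at least $1-\frac1{k+1}$. Taking $d$ large, we see that $\delta$ cannot exceed $4/r$ when $\epsilon<\frac1{k(k+1)}$. We have not tried to optimise the dependence on $\epsilon$.

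\section{Ramsey problems}\label{ramsey:sec}

Let $R_d(k,l)$ be the least $n$ such that each graph in $\I(n,d)$ has a clique of size $k$ or an independent set of size $l$. By two further inductions, Johnson and Markstr\"om showed that
\[
R_d(k,3)<\frac{2d}{\log d-\log\log d}\,k
\qquad\text{and}\qquad
R_d(k,l)<2d^{l-2}k .
\]
Both bounds follow from Lemma~\ref{few:lem}. For fixed $l\geq 4$ and large $d$, it improves the second by a factor of order $(\log d)^{l-2}$.

\begin{theorem}\label{ramsey:thm}
For $d,k\geq2$ and $l\geq3$,
\[
R_d(k,l)<k\min\left\{2d^{l-2},\ \left(\frac{2d}{\log d-\log\log d}\right)^{l-2}\right\}.
\]
\end{theorem}

\begin{proof}
Let $f(l)=R_d(k,l)-1$ be the largest size of a family of subcubes with no $k$ members pairwise intersecting and no $l$ pairwise disjoint. Then $f$ is non-decreasing and $f(2)=k-1$. In such a family, the subcubes disjoint from a given member include no $l-1$ which are pairwise disjoint, so there are at most $f(l-1)$ of them. Lemma~\ref{few:lem} with $r=k-1$ therefore gives
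\[
f(l)\leq\frac d{t+1}f(l-1)+(k-1)2^t
\]
for every integer $t\geq0$.

With $t=0$ we obtain $f(l)\leq(1+d+\dots+d^{l-2})(k-1)\leq2d^{l-2}(k-1)$. Now let $\alpha=\log d-\log\log d$, so that $0<\alpha\leq\log d$, and take $t=\lfloor\alpha\rfloor$. Both $\frac d{t+1}$ and $2^t$ are at most $d/\alpha$. Hence $f(l)\leq(2d/\alpha)f(l-1)$, and so $f(l)\leq(2d/\alpha)^{l-2}(k-1)$. Each of the two bounds has the form $f(l)\leq C(k-1)$ with $C>1$, which implies $R_d(k,l)<Ck$.
\end{proof}

\section{Further Questions}

When $n$ is a constant multiple of $2^{d/(k+1)}$, the error term in Theorem~\ref{main:thm} does not tend to zero. Some special values of $n$ in this range are treated in \cite{JM} for $r=k+1\in\{3,4\}$. Our argument does not settle the general case.

\begin{q}
Fix $2\leq k<r$ and $c>0$, and let $d\to\infty$ through multiples of $k+1$. What is the asymptotic maximum edge density of a $K_{r+1}$-free graph in $\I(n,d)$ when $n=\lfloor c2^{d/(k+1)}\rfloor$?
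\end{q}

\begin{thebibliography}{9}

\bibitem{BFMMOP} I.~B\'ar\'any, F.~Fodor, A.~Mart\'inez-P\'erez, L.~Montejano, D.~Oliveros and A.~P\'or, A fractional Helly theorem for boxes, arXiv:1410.0467.

\bibitem{E} J.~Eckhoff, Intersection properties of boxes. Part I: An upper-bound theorem, \emph{Israel J. Math.} \textbf{62} (1988), 283--301.

\bibitem{ES} P.~Erd\H os and M.~Simonovits, Supersaturated graphs and hypergraphs, \emph{Combinatorica} \textbf{3} (1983), 181--192.

\bibitem{FM} V.~Falgas-Ravry and K.~Markstr\"om, Random subcube intersection graphs I: cliques and covering, \emph{Electron. J. Combin.} \textbf{23}(3) (2016), P3.43.

\bibitem{JM} J.~R.~Johnson and K.~Markstr\"om, Tur\'an and Ramsey properties of subcube intersection graphs, arXiv:1110.4283.

\bibitem{KZ} A.~Kupavskii and D.~Zakharov, Spread approximations for forbidden intersections problems, arXiv:2203.13379.

\bibitem{MMO} A.~Mart\'inez-P\'erez, L.~Montejano and D.~Oliveros, Extremal results on intersection graphs of boxes in $\mathbb{R}^d$, arXiv:1412.8190.

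\bibitem{P} T.~Pinto, Biclique covers and partitions, arXiv:1307.6363.

\end{thebibliography}

\end{document}
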